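# Optimal periodic driving of an effective two-level system with $\mathcal{PT}$ symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-level atom with balanced gain and loss $\gamma$ is coupled by Raman lasers of strength $\kappa<\gamma$ and by a radio-frequency (rf) field whose amplitude and phase are arbitrary functions of period $T$. For every $1<p<\infty$ we find the least $L^p$ norm of the rf field that makes the quasienergies real, and all fields that attain it. The static field is optimal exactly when $\gamma(\gamma-\kappa)T^2\le(p-1)\pi^2$. At longer periods a unique pulse shape does better, and the required mean power decays as $1/T$. In the broken region we find the least possible mean $z$ component of the Bloch source and sink for a given mean square coupling. The static formula for this component is a universal bound up to a sharp critical period, beyond which an elliptic formula replaces it.

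---

A non-Hermitian Hamiltonian with parity-time ($\mathcal{PT}$) symmetry can have a real spectrum [1], and the loss of this property has been observed in waveguides [2] and cold atoms [3]. Du, Xu, Yin and Guo [4] studied an atomic version in which two hyperfine levels are coupled by Raman lasers and an rf field. For static fields they located the exceptional point (EP) and computed the fixed points of the Bloch dynamics. They found that these points leave the equator exactly when the symmetry breaks. Periodic modulation is known to move the transition and to stabilize broken systems. Phase diagrams have been obtained for particular waveforms, such as sinusoidal, synchronous and square-wave drives [5–7].

Bounds that hold for all waveforms come from spectral theory. For the periodic Zakharov–Shabat operator, the estimates of Refs. [8,9] imply that real quasienergies require the peak coupling to be at least $\gamma$. They do not constrain the mean power. Minimizing an integral norm is a problem of Keller's type [10]. The closest result is that of Dolbeault, Gontier, Pizzichillo and Van Den Bosch [11], who solved it for a Dirac operator on the infinite line. We use their Birman–Schwinger reduction to a nonlinear Dirac equation. For $\kappa=0$ and integer $p$, the periodic orbits of that equation and their bifurcation were analyzed in spin geometry [12]. A transition from constant to nonconstant optimizers is known for Schrödinger operators on a ring [13].

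In this paper we extend the threshold and the $z$-component formula of Ref. [4] from static fields to sharp bounds over all periodic fields. The static threshold and the constant of Ref. [11] appear as the short-period and infinite-period cases. We first describe the Bloch dynamics, then give the optimal threshold, and then treat the broken region. A summary follows. The proofs are in the Supplemental Material.

## I. Model of the Driven Two-Level System with $\mathcal{PT}$ symmetry

The state $\psi=(\psi_1,\psi_3)^T$ obeys $i\dot\psi=H\psi$, with

$$
H(t)=\begin{pmatrix}-i\gamma&J(t)\\ J^*(t)&i\gamma\end{pmatrix},\qquad J=\kappa+V,\qquad V(t)=-\Omega(t)e^{i\phi(t)} .\tag{1}
$$

Here $\gamma>0$ and $\kappa\ge0$ are constants, and $\Omega\ge0$ and $\phi$ are the rf amplitude and relative phase. Reference [4] treats constant $V$, in units where $\kappa=1$. We write $\langle\cdot\rangle$ for the average over one period. We allow every complex $T$-periodic $V$ with finite

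$$\|V\|_p=\langle|V|^p\rangle^{1/p},\qquad 1<p<\infty .$$

The quantity $\|V\|_2^2$ is proportional to the mean rf power.

The one-period evolution operator $M$ has determinant one and eigenvalues $\rho^{\pm1}$. The growth rate is $\Lambda=|\ln|\rho||/T$, and the symmetry is broken when $\Lambda>0$. When $\Lambda=0$ the quasienergies are real. The system is then unbroken if $M$ is diagonalizable, and at an EP otherwise.

Let $\theta\in[0,\pi]$ be the polar angle of the normalized Bloch vector, so that $s_z=\frac12\cos\theta$ and $\tan(\theta/2)=|\psi_3/\psi_1|$. Equation (1) gives $\frac{d}{dt}\ln|\psi|=-2\gamma s_z$. The Floquet states trace closed Bloch orbits, and on them

$$
\langle s_z\rangle=\pm\frac{\Lambda}{2\gamma}.\tag{2}
$$

For $\Lambda>0$ the upper sign belongs to the source and the lower sign to the sink. For constant $J$ these orbits are the fixed points of Ref. [4]. The threshold is then $\gamma=|J|$, and above it

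$$
s_z^0=\pm\frac{\sqrt{\gamma^2-|J|^2}}{2\gamma}.\tag{3}
$$

Suppose that $\gamma>\kappa$, so that the symmetry is broken without the rf field. A static field needs the amplitude $b=\gamma-\kappa$ to reach the EP. To describe the best periodic field, define

$$
T_c=\pi\sqrt{\frac{p-1}{\gamma(\gamma-\kappa)}},\qquad g(s)=\frac{(p-1)e^{s}+e^{-(p-1)s}}{p},\tag{4}
$$

and, for $0<a<b$,

$$
\tau(a)=(p-1)\int_{ag(s)<b}\frac{ds}{\sqrt{\gamma^2-[\kappa+ag(s)]^2}} .\tag{5}
$$

Our first result is that **every $T$-periodic rf field with $\Lambda=0$ satisfies**

$$
\|V\|_p\ge W_p,\tag{6}
$$

**where the sharp constant $W_p=\|U\|_p$ and the optimal field $U$ are as follows.**

(i) For $T\le T_c$, the optimal field is static: $U=W_p=\gamma-\kappa$.

(ii) For $T>T_c$, the equation $\tau(a)=T$ has exactly one solution. The optimal field is $U=ae^{s(t)}$, where $s$ oscillates between the two roots of $ag(s)=b$ according to

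$$(p-1)^2\dot s^2=4\gamma^2-4[\kappa+ag(s)]^2 .$$

Its norm is given by

$$
W_p^{\,p}=\frac{p-1}{T}\int_{ag(s)<b}\frac{a^pe^{ps}\,ds}{\sqrt{\gamma^2-[\kappa+ag(s)]^2}}<(\gamma-\kappa)^p .\tag{7}
$$

In both cases equality in (6) holds only for $V(t)=U(t-t_0)$, up to a constant phase if $\kappa=0$. Thus the optimal field has $\phi=\pi$, and phase modulation cannot lower the threshold. The field $U$ puts the system at an EP, and $(1+\epsilon)U$ puts it in the unbroken region for all small $\epsilon>0$.

The cost per period $TW_p^{\,p}$ increases with $T$, but it stays bounded:

$$
\lim_{T\to\infty}TW_p^{\,p}=\frac p2\Big(\frac p{p-1}\Big)^{p-1}\int_0^\pi(\gamma\sin\theta-\kappa)_+^{\,p-1}\,d\theta .\tag{8}
$$

This limit is the cost of the solitary potential of Ref. [11]. For $p=2$ and $\kappa=1$, the least mean power is therefore $(\gamma-1)^2$ up to $T_c=\pi/\sqrt{\gamma(\gamma-1)}$. At long periods it is asymptotic to

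$$\frac4T\Big[\sqrt{\gamma^2-1}-\arccos\frac1\gamma\Big].$$

The saving does not require high peaks. Since $ag(s)\le b$, we have $U<pb/(p-1)$, which for $p=2$ is twice the static amplitude.

The constant $W_p$ increases strictly with $\gamma$. The bound (6) also holds if any real integrable periodic detuning $\delta(t)\sigma_z$ is added to $H$. With $\kappa=0$ and constant $\delta$, it applies to every point $z$ of the Zakharov–Shabat spectrum of $J$, with $\gamma=|\mathrm{Im}\,z|$. In particular,

$$
|\mathrm{Im}\,z|\le\|J\|_p\qquad\text{whenever}\qquad T\|J\|_p\le\pi\sqrt{p-1}.\tag{9}
$$

For bounded $J$ the condition holds at large $p$. Hence (9) strictly improves the bound $|\mathrm{Im}\,z|\le\|J\|_\infty$ of Refs. [8,9] for every bounded $J$ of nonconstant modulus.

We next turn to the broken region. Since Eq. (3) involves the total coupling, we fix its root mean square $Q=\|J\|_2$. Let $K$ and $E$ be the complete elliptic integrals of modulus $k$, and let $k'=\sqrt{1-k^2}$. For $QT\le\pi$ put $k=0$ and $A=Q$. For $QT>\pi$ determine $k$ and $A$ from

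$$4KE=Q^2T^2,\qquad A=2K/T .$$

In both cases define

$$
J_Q(t)=A\,\mathrm{dn}(At,k),\qquad\gamma_\pm=\tfrac12A(1\pm k'),\qquad\Pi=(\gamma^2-\gamma_+^2)(\gamma^2-\gamma_-^2).\tag{10}
$$

The numbers $\gamma_\pm$ are the known band edges of the dn potential [14].

Our second result is that **for $\gamma>\gamma_+$, every complex $T$-periodic coupling with $\|J\|_2=Q$ is in the broken region, and its source and sink satisfy**

$$
|\langle s_z\rangle|\ \ge\ \frac{\sqrt\Pi}{4}\left\langle\frac{J_Q^2+2\gamma^2-\gamma_+^2-\gamma_-^2}{\Pi+\gamma^2J_Q^2}\right\rangle>0 .\tag{11}
$$

**Equality holds exactly for $J=J_Q$, up to a time shift and a constant phase.** The same waveform is thus optimal for all $\gamma>\gamma_+$. By Eq. (2) it also minimizes the growth rate. There are again two regimes.

(i) For $QT\le\pi$, we have $J_Q=\gamma_+=Q$, and (11) becomes

$$
|\langle s_z\rangle|\ge\frac{\sqrt{\gamma^2-\langle|\kappa-\Omega e^{i\phi}|^2\rangle}}{2\gamma}.\tag{12}
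$$

The static value (3) is then a lower bound for every modulation.

(ii) For $QT>\pi$, the dn pulse train violates (12). The threshold is $\gamma_+=(1+k')K/T>Q$, and it is asymptotic to $Q^2T/4$ at long periods.

## II. Summary

We have found the least rf norm that restores real quasienergies in the effective two-level model, for every period, every Raman coupling below $\gamma$ and every $1<p<\infty$. Static fields are optimal up to $T_c$, and a unique pulse shape is optimal beyond it. For fixed mean square total coupling we have also found the exact minimum of the mean $z$ component of the source and sink. These statements concern the effective Hamiltonian (1). We have not addressed corrections to the adiabatic elimination or the sensitivity of the pulses to noise.

---

# Supplemental Material

## I. The optimal threshold

**Lower bound.** On real $T$-periodic pairs define $D(u,v)=(-\dot v+\gamma v,\ \dot u+\gamma u)$. Its inverse $G$ is

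$$
(Gf)_1(t)=\int_0^\infty e^{-\gamma x}f_2(t-x)\,dx,\qquad (Gf)_2(t)=\int_0^\infty e^{-\gamma x}f_1(t+x)\,dx .
$$

The operator $G$ is symmetric and preserves componentwise inequalities. It has norm $1/\gamma$ with respect to $\max(\|f_1\|_q,\|f_2\|_q)$, for each $1\le q\le\infty$. Since $0\le\kappa<\gamma$, the series

$$R=(D-\kappa)^{-1}=\sum_{j\ge0}\kappa^jG^{j+1}$$

converges, and $R$ is also symmetric and order preserving.

Put $r=2p/(p+1)\in(1,2)$, let $|f|$ denote Euclidean length, and define

$$
S=\sup_{f\ne0}\frac{\langle f\cdot Rf\rangle}{\|f\|_r^2}>0 .\tag{S1}
$$

The operator $R$ maps $L^r$ boundedly into $W^{1,r}$, and hence compactly into the continuous functions. The supremum is therefore attained. Taking absolute values of the components gives a nonnegative maximizer.

If $\Lambda=0$, there is a bounded Floquet solution for which $\Psi=(|\psi_1|,|\psi_3|)$ is periodic. It satisfies

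$$
\psi_1(t)=-i\int_0^\infty e^{-\gamma x}(J\psi_3)(t-x)\,dx,\qquad\psi_3(t)=i\int_0^\infty e^{-\gamma x}(J^*\psi_1)(t+x)\,dx .\tag{S2}
$$

A real detuning only inserts factors of modulus one in these integrals. With $f=|V|\Psi$, it follows that

$$
\Psi\le G(|J|\Psi)\le\kappa G\Psi+Gf .\tag{S3}
$$

Iteration gives $\Psi\le Rf$, and in particular $f\ne0$. Applying Hölder's inequality to $|f|=|V|^{1/2}(f\cdot\Psi)^{1/2}$, we get

$$
0<\langle f\cdot\Psi\rangle\le\langle f\cdot Rf\rangle\le S\|f\|_r^2\le S\|V\|_p\langle f\cdot\Psi\rangle .\tag{S4}
$$

Thus $\|V\|_p\ge1/S$.

**The nonlinear equation.** A nonnegative maximizer with $\|f\|_r=1$ obeys $Rf=S|f|^{r-2}f$. One component of $f$ is nonzero, so the other component of $Rf$, and hence of $f$, is strictly positive. Repeating this argument shows that both components are strictly positive. A suitable multiple $(u,v)$ of $Rf$ then solves

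$$
\dot u=-\gamma u+(\kappa+U)v,\qquad\dot v=\gamma v-(\kappa+U)u,\qquad U=(u^2+v^2)^{1/(p-1)} .\tag{S5}
$$

Conversely, take any positive $T$-periodic solution of (S5). For $f=(Uu,Uv)$ we have $\langle f\cdot Rf\rangle=\langle U^p\rangle$ and $\|f\|_r^2=\langle U^p\rangle^{1+1/p}$. Therefore

$$
1/S=\min\|U\|_p\quad\text{over the positive }T\text{-periodic solutions of (S5)}.\tag{S6}
$$

For $V=U$, the function $\psi=(u,iv)^T$ is a periodic solution of the Schrödinger equation. So the sharp constant is $W_p=1/S$.

Lowering $\gamma$ strictly increases $\langle f\cdot Rf\rangle$ for a positive maximizer $f$. Hence $W_p$ increases strictly with $\gamma$.

**The positive orbits.** Equation (S5) has the form $\dot u=\partial_vh$, $\dot v=-\partial_uh$, with

$$
h=-\gamma uv+\frac\kappa2(u^2+v^2)+\frac{p-1}{2p}U^p .
$$

Writing $(u,v)=U^{(p-1)/2}(\cos\frac\theta2,\sin\frac\theta2)$ with $0<\theta<\pi$, we obtain

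$$
(p-1)\frac{\dot U}U=-2\gamma\cos\theta,\qquad\dot\theta=2(\gamma\sin\theta-\kappa-U).\tag{S7}
$$

If $h\ge0$, then $\dot\theta\le-2U/p<0$, which is impossible on a positive periodic orbit. We may therefore put $h=-a^p/(2p)$ with $a>0$, and $U=ae^s$. The level curve becomes

$$
\gamma\sin\theta=\kappa+ag(s).\tag{S8}
$$

The function $g$ is strictly convex with minimum $g(0)=1$, so $a\le b$. For $a=b$ we get the only positive equilibrium, $U=b$ and $\theta=\pi/2$. For each $0<a<b$, Eq. (S8) is a single closed orbit. Equations (S7) and (S8) give the equation for $\dot s$ in the main text, the least period (5), and the integral in (7).

Section II below shows that $\tau$ increases continuously and strictly from $T_c$ to infinity as $a$ decreases from $b$ to $0$, that is, as $h$ increases to $0$. For $T\le T_c$, only the equilibrium competes in (S6). For $T>T_c$, there is also one orbit for each integer $n\ge1$ with $T/n>T_c$.

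To compare these orbits, let $\mathcal A(h)$ be the area enclosed in the $(u,v)$ plane. The coarea formula gives $\mathcal A'=\tau$. Also,

$$
2\mathcal A=\int_0^\tau(u\partial_uh+v\partial_vh)\,dt=\int_0^\tau\Big(2h+\frac{U^p}p\Big)dt .
$$

It follows that

$$
\langle U^p\rangle=2p\Big(\frac{\mathcal A}\tau-h\Big),\qquad\frac{d}{dh}\langle U^p\rangle=-\frac{2p\,\mathcal A\,\tau'}{\tau^2}.\tag{S9}
$$

The period is smooth in $h$ on these regular level curves, and strictly increasing. Hence $\langle U^p\rangle$ decreases strictly from $b^p$ as the period grows. For $T>T_c$ the orbit with $n=1$ is the unique minimizer, which proves cases (i) and (ii) of Eq. (6).

The cost per period is $2p(\mathcal A-h\tau)$, with derivative $-2ph\tau'\ge0$. As $h\to0^-$, we have $|h|\tau(h)\le\int_h^0\tau\,dh'\to0$, because the total area is finite. The limiting region is $U<p(\gamma\sin\theta-\kappa)/(p-1)$. Its area is $\frac14\int U^{p-1}d\theta$, evaluated on the boundary, and this gives Eq. (8).

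**Equality.** Suppose that $\Lambda=0$ and $\|V\|_p=1/S$. Then the three non-strict inequalities in (S4) are equalities.

The function $f$ is a nonnegative maximizer, so it is strictly positive and, after a time shift, $|f|^2\propto U^{p+1}$. Equality in Hölder's inequality gives $|f|^2\propto|V|^{p+1}$. The norms agree, so $|V|=U$.

Since $f>0$, equality also forces $\Psi=Rf>0$. Both inequalities in (S3) are then equalities. The second gives $|\kappa+V|=\kappa+|V|$, so $V=U$ if $\kappa>0$. The first shows that $J\psi_3$ and $J^*\psi_1$ have constant phases. By (S2), so do $\psi_1$ and $\psi_3$, and hence $J$. This settles $\kappa=0$ as well.

**The EP and the unbroken region.** For $V=U$, both eigenvalues of $M$ equal one. We have just shown that no component of a Floquet solution can vanish. Thus $(1,0)^T$ is not an eigenvector, and $M$ is a nontrivial Jordan block.

In the real variables $X=(u,v)^T$ the generator is $-\gamma\sigma_z+J\,i\sigma_y$. The evolution from $t$ to $t+T$ is a Jordan block fixing $X(t)$. It therefore equals $M(t)=1+c(t)XX^Ti\sigma_y$, with $c$ real, continuous and nowhere zero. For $V=(1+\epsilon)U$, Duhamel's formula gives

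$$
\frac{d}{d\epsilon}\mathrm{tr}\,M\Big|_{\epsilon=0}=\int_0^T\mathrm{tr}\,[M(t)\,i\sigma_y]\,U\,dt=-\int_0^Tc\,|X|^2U\,dt\ne0 .
$$

For small $\epsilon<0$, the bound (6) forces the real trace to exceed $2$. The derivative is therefore negative. For small $\epsilon>0$ the trace lies in $(-2,2)$, so $M$ has distinct eigenvalues of modulus one.

## II. Monotonicity of the period

We study the period through a Laplace transform, an idea used by Rothe for the Lotka–Volterra oscillator [15].

Let $\ell(y)$ be the length of the interval $\{s:\ln g(s)\le y\}$, and put $Y=\ln(b/a)$. Equation (5) becomes

$$
\tau=(p-1)\int_0^Y\ell'(y)\,\chi(Y-y)\,dy,\qquad\chi(x)=\big[b(1-e^{-x})(\gamma+\kappa+be^{-x})\big]^{-1/2}.\tag{S10}
$$

Both $x/(1-e^{-x})$ and $1/(\gamma+\kappa+be^{-x})$ are increasing. Hence $\sqrt x\,\chi(x)$ increases strictly from $(2\gamma b)^{-1/2}$ to infinity. It follows that

$$
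F(Y)=\int_0^Yy^{-1/2}\chi(Y-y)\,dy=\int_0^1\frac{\sqrt{Y\xi}\,\chi(Y\xi)}{\sqrt{\xi(1-\xi)}}\,d\xi\tag{S11}
$$

is continuous and increases strictly from $\pi/\sqrt{2\gamma b}$ to infinity.

We now write $\ell'$ as the convolution of $y^{-1/2}$ with a positive measure. Put $\alpha=1/p$ and $\beta=1-\alpha$. For $\lambda>0$, the substitution $x=(p-1)e^{ps}$ produces a beta integral:

$$
L(\lambda)=\int_0^\infty e^{-\lambda y}\ell'(y)\,dy=\int_{-\infty}^\infty g(s)^{-\lambda}ds=\alpha^{1-\alpha\lambda}\beta^{-\beta\lambda}\,\frac{\Gamma(\alpha\lambda)\Gamma(\beta\lambda)}{\Gamma(\lambda)} .
$$

Binet's formula [16] states that, for $x>0$,

$$
\ln\Gamma(x)=\big(x-\tfrac12\big)\ln x-x+\tfrac12\ln2\pi+\int_0^\infty\zeta(y)e^{-xy}\frac{dy}y,\qquad\zeta(y)=\frac12\coth\frac y2-\frac1y .
$$

Applying it to the three gamma functions gives

$$
L(\lambda)=\sqrt{\frac{2\pi}{(p-1)\lambda}}\ \exp\int_0^\infty e^{-\lambda y}N(y)\,dy,\qquad N(y)=\frac{\zeta(y/\alpha)+\zeta(y/\beta)-\zeta(y)}y .\tag{S12}
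$$

We have $\zeta(0^+)=0$ and $\zeta'=y^{-2}-[2\sinh(y/2)]^{-2}>0$, so $N>0$. Also $N$ is bounded, since $\zeta$ is bounded and $\zeta(y)=O(y)$ at zero. The sum of convolution powers $m=\sum_{j\ge1}N^{*j}/j!$ is thus nonnegative and locally bounded.

The exponential in (S12) equals one plus the Laplace transform of $m$, and $\sqrt{\pi/\lambda}$ is the transform of $y^{-1/2}$. By uniqueness of the Laplace transform,

$$\ell'=\sqrt{\frac2{p-1}}\,\big(y^{-1/2}+m*y^{-1/2}\big).$$

Inserting this in (S10) and exchanging the nonnegative integrals, we find

$$
\tau=\sqrt{2(p-1)}\,\Big[F(Y)+\int_0^Ym(y)F(Y-y)\,dy\Big].\tag{S13}
$$

The right side is continuous, strictly increasing and unbounded in $Y$. Its limit at $Y=0$ is $\pi\sqrt{(p-1)/(\gamma b)}=T_c$, as required.

## III. The least $z$ component

**Reduction to the polar angle.** With $I=\mathrm{Im}(J\psi_1^*\psi_3)$, the Schrödinger equation gives

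$$\frac d{dt}|\psi_1|^2=-2\gamma|\psi_1|^2+2I,\qquad\frac d{dt}|\psi_3|^2=2\gamma|\psi_3|^2-2I .$$

The angle $\theta$ is absolutely continuous. Define

$$
w=\gamma\sin\theta-\tfrac12\dot\theta .\tag{S14}
$$

Away from the poles, $w=I/(|\psi_1||\psi_3|)$. At almost every time spent at a pole, $w=0$. Thus $|w|\le|J|$ almost everywhere.

Take a Floquet state whose multiplier has modulus $e^{-\Lambda T}$. Its angle is periodic, so $\langle\dot\theta\sin\theta\rangle=0$, and

$$
Q^2\ge\langle w^2\rangle=\mathcal E[\theta]:=\big\langle\tfrac14\dot\theta^2+\gamma^2\sin^2\theta\big\rangle,\qquad\langle\cos\theta\rangle=\frac\Lambda\gamma .\tag{S15}
$$

For $0\le\Lambda\le\gamma$, let $q(\Lambda)^2$ be the minimum of $\mathcal E$ over real periodic $H^1$ functions obeying this constraint. Replacing $\theta$ by $\arccos(\cos\theta)$ changes neither functional. By compactness, a minimizer with values in $[0,\pi]$ exists. A constant trial function gives $q^2\le\gamma^2-\Lambda^2$.

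Every coupling satisfies $Q\ge q(\Lambda)$. Conversely, a minimizer $\theta$ defines a real coupling $J=w$ of norm $q(\Lambda)$. Its growth rate is $\Lambda$, because it has the solution

$$\psi=e^{-\gamma\int_0^t\cos\theta\,dt'}\big(\cos\tfrac\theta2,\ i\sin\tfrac\theta2\big)^T .$$

**The minimizers.** Let $\Lambda<\gamma$. Then $\sin\theta\not\equiv0$, so the constraint is regular. There are a multiplier $\nu$ and a constant $C$ such that

$$
\tfrac12\ddot\theta=2\gamma^2\sin\theta\cos\theta-\nu\sin\theta,\qquad\tfrac14\dot\theta^2=\gamma^2\sin^2\theta+\nu\cos\theta+C .\tag{S16}
$$

In particular $\theta$ is real analytic. If it touched $0$ or $\pi$, it would do so with $\dot\theta=0$ and remain there. Hence $0<\theta<\pi$. Equations (S14) and (S16) give

$$
\dot w=\nu\sin\theta-2\gamma w\cos\theta,\qquad w^2-C=\nu\cos\theta+2\gamma w\sin\theta .\tag{S17}
$$

If $\nu\ne0$, then $\dot w$ has the same strict sign at every zero of $w$, so the periodic function $w$ has no zeros. If $\nu=0$, a zero forces $w\equiv0$. Since $\langle w\rangle=\gamma\langle\sin\theta\rangle>0$, we conclude that $w>0$ in both cases.

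The two equations (S17) combine into

$$
e^{i\theta}=\frac{w^2-C+i\dot w}{\nu-2i\gamma w}.\tag{S18}
$$

So $\theta$ has every period that $w$ has. Taking the modulus gives

$$\dot w^2=\nu^2+4\gamma^2w^2-(w^2-C)^2 .$$

Suppose first that $w$ is not constant, with maximum $A$ and minimum $B>0$. Then $\dot w^2=(A^2-w^2)(w^2-B^2)$, where

$$
A^2+B^2=4\gamma^2+2C,\qquad A^2B^2=C^2-\nu^2 .\tag{S19}
$$

Thus $w=A\,\mathrm{dn}(A(t-t_0),k)$ with $k'=B/A$. Its least period is $T$. Indeed, if it were $T/n$ with $n\ge2$, then $\theta(t/n)$ would obey the same constraint with smaller $\mathcal E$. Therefore $AT=2K$ and $q^2T^2=4KE$.

The product $KE$ increases strictly from $\pi^2/4$ to infinity, because

$$\frac{d(KE)}{dk}=\frac{E^2-k'^2K^2}{kk'^2}>0 .$$

To see the sign, note that $E/K$ is the mean of $\mathrm{dn}^2$ and that $\mathrm{dn}(x)\,\mathrm{dn}(x+K)=k'$. The Cauchy–Schwarz inequality then gives $E/K>k'$. A nonconstant minimizer thus has $qT>\pi$.

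Suppose instead that $w$ is constant. Then $\theta=\theta_0$, $q=\gamma\sin\theta_0$ and $\nu=2\gamma^2\cos\theta_0$. Equation (S19) still holds, with $A=B=q$. The variation $\eta=\cos(2\pi t/T)$ is tangent to the constraint. Along it, the second variation of $\mathcal E+\nu\langle\cos\theta\rangle$ is

$$2\Big(\frac{\pi^2}{T^2}-q^2\Big)\langle\eta^2\rangle .$$

Minimality requires $qT\le\pi$. In both cases, then, $w$ is a translate of $J_{q(\Lambda)}$ as defined in Eq. (10).

**The growth rate.** Equation (S19) gives $C=\gamma_+^2+\gamma_-^2-2\gamma^2$ and $\nu^2=4\Pi$. At a minimum of $w$, Eq. (S18) and $\sin\theta>0$ imply $C<B^2\le AB$. Since $C^2\ge A^2B^2$, we must have $C\le-AB$, which means $\gamma\ge\gamma_+$.

We now average the real part of (S18). The term containing $w\dot w$ is a total derivative, so

$$
\Lambda=\gamma\nu\left\langle\frac{w^2-C}{\nu^2+4\gamma^2w^2}\right\rangle .\tag{S20}
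$$

Because $w^2-C>0$, we have $\nu=2\sqrt\Pi$. Hence $\Lambda/(2\gamma)$ equals the right side of (11) at $Q=q(\Lambda)$. It vanishes exactly when $\gamma_+=\gamma$.

**Conclusion.** The function $q$ is injective, since $\Lambda$ is the growth rate of $J_{q(\Lambda)}$. It is lower semicontinuous by compactness. For $\Lambda<\gamma$ it is upper semicontinuous, because the shift $\theta\to\theta+\epsilon$ changes $\langle\cos\theta\rangle$ at the nonzero rate $-\langle\sin\theta\rangle$. At $\Lambda=\gamma$, continuity follows from $q^2\le\gamma^2-\Lambda^2$. Hence $q$ decreases strictly from $q(0)$ to $q(\gamma)=0$.

Landen's transformation [16] reads

$$(1+k')K(k)=2K\Big(\frac{1-k'}{1+k'}\Big),$$

and it shows that $\gamma_+$ increases strictly with $Q$. Since $\gamma_+=\gamma$ at $Q=q(0)$, the hypothesis $\gamma>\gamma_+$ is equivalent to $Q<q(0)$.

For such $Q$ there is a unique $\Lambda_*>0$ with $q(\Lambda_*)=Q$. Any coupling of norm $Q$ has $q(\Lambda)\le Q$, and hence $\Lambda\ge\Lambda_*$. Together with (S20) this proves (11); the case $Q=0$ is immediate. For $QT>\pi$ a constant is not a minimizer. This gives $\gamma_+>Q$ and the strict violation of (12) by $J_Q$.

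If equality holds in (11) with $Q>0$, the angle of the Floquet state is a minimizer. Then $|J|=w=J_Q(t-t_0)$, and $I=|J||\psi_1||\psi_3|$. It follows that $\mathrm{Re}(J\psi_1^*\psi_3)=0$. Since

$$\frac d{dt}\arg\psi_j=-\frac{\mathrm{Re}(J\psi_1^*\psi_3)}{|\psi_j|^2},\qquad j=1,3,$$

both components have constant phase, and therefore so does $J$.
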